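\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\bdy}{\partial}
\newcommand{\genus}{\mathrm{genus}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title[Surgery on highly twisted links]{A short proof that highly twisted links have no exceptional surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Futer and Purcell. It says that a link has no non-trivial exceptional surgeries if it has a prime, twist-reduced diagram with $6$ or more crossings in each twist region, in which each component makes $7$ or more passages through twist regions. The closed fillings are handled by the circle packing theorem, the $6$-Theorem, and an elementary lemma about disjoint planes in $\HH^3$. The same estimate recovers their results on partial fillings, hyperbolicity and genus, without normal surface theory.
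\end{abstract}

\maketitle

\section{Introduction}

A diagram determines a link, but it seldom shows which surgeries on that link are hyperbolic. Alternating diagrams are an exception. Menasco \cite{menasco} decided which of them give hyperbolic links, and Lackenby \cite{lack-surg} ruled out exceptional surgeries once they have enough twist regions. Futer and Purcell \cite{fp} found that a moderate amount of twisting can take the place of alternation. In this paper we reprove their results by a shorter route. We begin with the terminology.

\subsection{Highly twisted diagrams}

Regard a diagram $D$ of a link $K \subset S^3$ as a $4$-valent graph on the projection sphere $S^2$. We assume throughout that every component of $K$ takes part in a crossing.

\begin{define}
A \emph{twist region} of $D$ is a maximal row of bigons joined end to end, or a crossing that lies on no bigon. As usual, its two strands are understood to twist in one direction only.

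Consider simple closed curves $\gamma \subset S^2$ that cross $D$ transversely, away from the crossings. We call $D$ \emph{prime} if each $\gamma$ that meets $D$ exactly twice has a side free of crossings. We call $D$ \emph{twist-reduced} if each $\gamma$ that meets $D$ exactly four times, twice next to one crossing and twice next to another, has a side on which $D$ is just a row of bigons (possibly empty) between those crossings.
\end{define}

A prime diagram is connected. Otherwise we could take a curve that separates it and push a finger of that curve across one edge.

\begin{theorem}[Futer--Purcell]\label{hyp-genus}
Let $D$ be a prime, twist-reduced diagram of a $k$-component link $K$, with $t \geq 2$ twist regions, each having $6$ or more crossings. Then $K$ is hyperbolic, and $\genus(K) \geq \lceil 1 + t/6 - k/2 \rceil$.
\end{theorem}

Here $\genus(K)$ is the least genus of an orientable incompressible surface spanning $K$. For the hyperbolicity statement, Lazarovich, Moriah and Pinsky \cite{lmp} have since lowered $6$ to $3$.

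\subsection{Surgery on the link}

A Dehn filling of some components of $K$ is \emph{non-trivial} if none of its slopes is a meridian.

\begin{define}
We call a closed orientable $3$-manifold \emph{hyperbolike} when it is irreducible, atoroidal and not Seifert fibered, and has an infinite, word-hyperbolic fundamental group.
\end{define}

By Perelman's geometrization theorem such a manifold is hyperbolic, but we will not need this.

\begin{theorem}[Futer--Purcell]\label{main}
Let $D$ be a prime, twist-reduced diagram of a link $K$, with $6$ or more crossings in each twist region. Assume that each component of $K$ makes $7$ or more passages through twist regions. Then a non-trivial Dehn filling of $K$ is
\begin{enumerate}
\item hyperbolike, if all the components are filled, and
\item hyperbolic, if some component is left unfilled.
\end{enumerate}
\end{theorem}

A knot makes two passages through every twist region, which gives the following special case.

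\begin{corollary}
If a knot has a prime, twist-reduced diagram with $4$ or more twist regions, each having $6$ or more crossings, then all its non-trivial fillings are hyperbolike.
\end{corollary}

\subsection{One proof, with one horoball lemma}

Futer and Purcell give a geometric proof of Theorem \ref{main}(1), and a combinatorial proof, using normal surfaces, of all the statements above. We keep the plan of their geometric proof: drill out a circle around each twist region, bound slope lengths in the resulting manifold, and apply the $6$-Theorem of Agol \cite{agol} and Lackenby \cite{lack-surg}. We also arrive at the same length bounds. The two main steps, however, become much shorter.

The central step is to show that cusp neighborhoods of the required size are embedded. In \cite[Section 3]{fp} this is done by defining midpoints of ideal edges, expanding the cusps towards them one at a time, and bounding an obstructing horoball by two different arguments, according to the position of its center. Later accounts keep the midpoints and the two cases; see \cite[Chapter 7]{purcell-book} and \cite[Proposition 4.5]{prs}. We replace all of this by Lemma \ref{horoball}, whose proof takes two short paragraphs and involves no polyhedra, midpoints or symmetry. Its key idea, that a hemisphere trapped between two vertical planes is small, was used by Adams et al.\ \cite[Theorem 4.2]{abdjnps} to prove the corresponding bound for totally geodesic Seifert surfaces. Our lemma is a variant of their theorem. What we add is the observation that it supplies the whole embedding step here.

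The other step is to locate the filling slopes. In \cite[Section 2]{fp} one passes through three auxiliary links and computes cusp lattices, which shear according to the parity of each twist region. We instead collapse each twist region along its own helices. This yields the polyhedra and the slopes together, with no cases.

The polyhedra themselves, and their realization by circle packings, are due to Agol and D.~Thurston \cite[Appendix]{lack-volume}; see also \cite{purcell-intro}. Using them directly, we do not need the hyperbolicity theorems of Menasco \cite{menasco} and Adams \cite{adams} that are invoked in \cite{fp}.

Section \ref{augment} constructs the drilled manifold and measures its slopes. Section \ref{embed} proves the horoball lemma and Theorem \ref{main}(1). Section \ref{partial} deduces the remaining statements.

\section{The Augmented Link}\label{augment}

In this section $D$ is a prime, twist-reduced diagram of $K$ with $t \geq 2$ twist regions, each having at least two crossings. We add one circle to $K$ for each twist region, build the complement from two right-angled polyhedra, and read off the slopes.

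\subsection{Collapsing the twist regions}\label{collapse}

Enclose the twist regions in disjoint balls, symmetric about $S^2$, and arrange that $K$ lies in $S^2$ outside them. Let $B$ be one of these balls, containing $c$ crossings. Its \emph{crossing circle} $C \subset \bdy B$ is the equator that separates the two ends of the twist region. Choose coordinates
$$B \setminus C = \Delta \times [0,1], \qquad \Delta = \{ z \in \CC : |z| < 1 \},$$
in which each $\Delta \times \{\tau\}$ is a disk spanning $C$, the projection sphere is $\{z \in \RR\}$, and the strands of $K$ are $\tau \mapsto (\rho_\tau(\pm \frac12), \tau)$. Here $\rho_\tau$ is rotation through the angle $c\pi\tau$, in the direction of the twisting.

Let $M$ be the complement of $K$ and all the crossing circles, and let $Y$ be $M$ with the interiors of the balls removed. The helices $\tau \mapsto (\rho_\tau(z), \tau)$ make $M \cap B$ the product of a twice-punctured disk and an interval. Collapsing each helix to a point does not change the topology of $M$, and turns $M \cap B$ into a single \emph{crossing disk}. Thus we may regard $M$ as $Y$ with the two punctured disks on each $\bdy B$ glued together by $\rho_1 = \pm \mathrm{id}$.

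The sphere $S^2$ cuts $Y$ into mirror images $Y_+$ and $Y_-$. Each is a ball with $3t$ disjoint arcs deleted from its boundary, namely $2t$ arcs of $K$ and $t$ halves of crossing circles. Shrink these arcs to ideal vertices. The boundary of $Y_\pm$ then consists of \emph{white faces}, the components of $S^2 \cap Y$, and $2t$ \emph{shaded faces}, the halves of the punctured disks. The white faces are disks because $D$ is connected. The shaded faces are triangles. Four faces meet at each ideal vertex, alternating in color. We recover $M$ by gluing each white face to its mirror image, and gluing the shaded faces in pairs by the maps $\rho_1$.

Place a point in each white face of $Y_+$, and join these points by one edge through each ideal vertex. The result is a triangulation $T$ of the sphere, with one triangle around each shaded face. It has $2t$ triangles and $3t$ edges, hence $t + 2 \geq 4$ vertices.

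\begin{lemma}\label{simple}
The triangulation $T$ has no loops and no multiple edges.
\end{lemma}

\begin{proof}
Draw $T$ on the projection sphere. An edge through an arc of $K$ crosses $D$ once. An edge through half of a crossing circle can be drawn across a bigon of that twist region, crossing $D$ twice. No edge of $D$ is crossed more than once.

A cycle of length at most $2$ in $T$ is then a simple closed curve $\gamma$ that meets $D$ in two or four points, since the number must be even. The two ends of a crossed edge of $D$ lie on opposite sides of $\gamma$. So if there are two points, $D$ is not prime. If there are four, $\gamma$ runs across bigons of two different twist regions, and each side of $\gamma$ contains crossings from both. Then neither side is a row of bigons, and $D$ is not twist-reduced.
\end{proof}

\subsection{The hyperbolic structure}

We use the circle packing theorem in its polyhedral form \cite[Section 13.6]{thur-notes}.

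\begin{theorem}[Koebe--Andreev--Thurston]\label{kat}
Let $T$ be a triangulation of the sphere with at least four vertices, no loops and no multiple edges. Then there is a convex ideal polyhedron $P \subset \HH^3$, with all dihedral angles $\pi/2$, that has a face for each vertex and each triangle of $T$, and an ideal vertex for each edge of $T$, with the same incidences as in $T$.
\end{theorem}

By a \emph{cusp torus} we mean the Euclidean torus obtained from a horosphere about a cusp by dividing by its stabilizer. We do not yet claim that it embeds in $M$. We use the upper half-space model of $\HH^3$, with height coordinate $h$.

\begin{prop}\label{structure}
The manifold $M$ has a complete hyperbolic metric of finite volume, in which the white faces form an embedded totally geodesic surface $W$. Each cusp has a cusp torus that the faces divide into rectangles, with shaded sides of length $1$ and white sides of length at least $1$.
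\end{prop}

\begin{proof}
By Lemma \ref{simple} and Theorem \ref{kat}, we may identify $Y_+$ with $P$, and $Y_-$ with its mirror image. All the gluings can be made isometric, since any matching of the vertices of two ideal triangles is realized by an isometry. Around each edge of $M$ there are four right angles, between faces of alternating colors. Hence $M$ has a hyperbolic metric of finite volume, and the faces of each color form an embedded totally geodesic surface.

A small horosphere about an ideal vertex meets $P$ in a rectangle. Choose these rectangles so that all their shaded sides have the same length $\varepsilon$. A corner of an ideal triangle has only one horocyclic arc of length $\varepsilon$, so the rectangles match under the gluings. They close up into horospherical tori, and therefore the metric is complete. Moving each horosphere a distance $\log(1/\varepsilon)$ away from its center gives cusp tori with shaded sides of length $1$.

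For the white sides we argue as in \cite[Lemma 3.4]{prs}. Put a vertex of $P$ at $\infty$, with its horosphere at height $1$. Each of the two vertical shaded triangles has as its bottom edge a semicircle of diameter $1$. The white face across that edge is perpendicular to the triangle, so it lies on the hemisphere with the same center and diameter. The two hemispheres are distinct lifts of $W$, and so are disjoint. Thus the distance between their centers, which is the length of a white side, is at least $1$.
\end{proof}

\subsection{Surgery slopes}

The \emph{length} $\ell(s)$ of a slope $s$ is the length of a geodesic representative on the cusp torus. For $M$ we always use the tori of Proposition \ref{structure}.

\begin{lemma}\label{slopes}
\mbox{}
\begin{enumerate}
\item If a component of $K$ makes $n$ passages through twist regions, then each of its non-meridional slopes has length at least $n$.
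\item If a crossing circle surrounds $c$ crossings, then its meridian has length at least $\sqrt{c^2+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The component punctures the crossing disks $n$ times, so the shaded sides on its cusp torus form $n$ parallel geodesic meridians. These cut the torus into $n$ annuli, each of width at least $1$. Any other slope crosses all of them.

(2) Represent the meridian of $C$ by a small loop in $S^2$ around a point of $C \cap S^2$. It consists of an arc across the corner of a white face and a segment $\{r\} \times [0,1] \subset B$, with $r$ close to $1$. The collapse sends this segment to the path $\tau \mapsto \rho_\tau^{-1}(r)$, which makes $c$ half-turns around the rim of the crossing disk. So on the cusp torus the meridian is homotopic to one white side followed by $c$ shaded sides in a straight line. Lifted to the plane, these are the legs of a right triangle, whose hypotenuse has length at least $\sqrt{c^2+1}$.
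\end{proof}

\section{Embedded Cusps}\label{embed}

To make use of Lemma \ref{slopes}, we must know that our cusp tori bound disjoint embedded cusp neighborhoods. In this section we show that this is forced by the embeddedness of $W$, and then prove Theorem \ref{main}(1).

\subsection{Planes and horoballs in $\HH^3$}

\begin{lemma}\label{horoball}
Let $\WW$ be a family of pairwise disjoint planes in $\HH^3$. Call an open horoball $H$ \emph{finely cut} if the planes of $\WW$ through its center divide $\bdy H$ into strips of width at most $1$. Then finely cut horoballs with different centers are disjoint.
\end{lemma}

\begin{proof}
Let $H$ be finely cut, and write $H^+$ for its open $(\log 2)$-neighborhood. Choose coordinates with $H = \{h > 1\}$, so that $H^+ = \{h > \frac12\}$. The vertical planes of $\WW$ divide $\HH^3$ into slabs of Euclidean width at most $1$. Any other plane of $\WW$ is a hemisphere inside a slab, so it has radius at most $\frac12$ and misses $H^+$. Thus, for every finely cut $H$,
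\begin{equation}\tag{$*$}
\text{a plane of $\WW$ that meets $H^+$ passes through the center of $H$.}
\end{equation}

In the same coordinates, let $H_1$ be a finely cut horoball with center $u \in \CC$ and Euclidean diameter $d$. Then $H_1^+$ has diameter $2d$. If $d > 1$, this ball meets two of the vertical planes. By $(*)$ for $H_1$, both pass through $u$, which is impossible for parallel planes. So $d \leq 1$, and $H_1$ misses $H$.
\end{proof}

\begin{corollary}\label{embedded}
The open horoballs bounded by the horospheres of Proposition \ref{structure} project to disjoint embedded neighborhoods of the cusps of $M$.
\end{corollary}

\begin{proof}
Let $\WW$ consist of the lifts of $W$, which are disjoint planes. Those through the center of one of our horospheres divide it into rows of rectangles, and the width of a row is the length of a shaded side, namely $1$. By Lemma \ref{horoball}, the horoballs are pairwise disjoint.
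\end{proof}

\subsection{Closed fillings}

We quote the following from \cite[Theorem 3.1]{lack-surg}; see also \cite[Theorem 6.2]{agol}.

\begin{theorem}[6-Theorem]\label{six}
Let $X$ be a compact orientable $3$-manifold whose interior has a complete hyperbolic metric of finite volume, with a choice of disjoint embedded horoball neighborhoods of the cusps. If every torus of $\bdy X$ is filled along a slope of length greater than $6$, then the result is hyperbolike.
\end{theorem}

Tangencies between the neighborhoods do no harm, here or in Theorem \ref{area} below, since an arbitrarily small shrinking removes them.

\medskip

\noindent\textbf{Theorem \ref{main}(1).} \emph{Let $D$ be a prime, twist-reduced diagram of a link $K$, with $6$ or more crossings in each twist region. If each component makes $7$ or more passages through twist regions, then all non-trivial closed fillings of $K$ are hyperbolike.}

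\begin{proof}
There are $2t$ passages in all, so $t \geq 4$ and Section \ref{augment} applies. The filled manifold is obtained from $M$ by filling each crossing circle along its meridian and each component of $K$ along a non-meridional slope. By Lemma \ref{slopes}, these slopes have length at least $\sqrt{37}$ and $7$, respectively. By Corollary \ref{embedded}, the $6$-Theorem applies.
\end{proof}

\section{Partial Fillings and Genus}\label{partial}

The remaining statements follow from the same lengths by a standard count of Euler characteristic. Futer and Purcell \cite{fp} make this count with combinatorial length, and we make it with geometric length.

Surfaces in this section are compact, orientable and properly embedded. A sphere is \emph{essential} if it bounds no ball. Any other connected surface is \emph{essential} if it is incompressible and not boundary-parallel. In an irreducible manifold bounded by tori, such a surface is also boundary-incompressible. We write $\ell(\bdy G)$ for the sum of the lengths of the slopes of the boundary curves of $G$.

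\begin{theorem}[Agol, Lackenby]\label{area}
With $X$ and its cusp neighborhoods as in Theorem \ref{six}, every essential surface $G \subset X$ satisfies $\ell(\bdy G) \leq -6\chi(G)$.
\end{theorem}

For one cusp this is \cite[Theorem 5.1]{agol}. For several cusps it is \cite[Lemma 3.3]{lack-surg}, applied to a pleated copy of $G$ as in the proof of \cite[Theorem 3.1]{lack-surg}.

\begin{corollary}\label{cusped}
Let $N$ be obtained from $X$ by filling some, but not all, of its boundary tori along slopes of length greater than $6$. Then $N$ is hyperbolic, and every essential surface $S \subset N$ satisfies $\ell(\bdy S) \leq -6\chi(S)$, with lengths measured in $X$.
\end{corollary}

\begin{proof}
If $N$ is reducible, let $S$ be an essential sphere that meets the filling solid tori in the least possible number $m$ of meridian disks. Otherwise let $S$ be any essential surface, isotoped to minimize $m$. Put $G = S \cap X$. This surface is incompressible, because surgery along a compressing disk would lower $m$. If it were boundary-parallel, then $S$ would be boundary-parallel in $N$ or isotopic into a filling solid torus. So $G$ is essential, and
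$$\ell(\bdy S) + 6m \;\leq\; \ell(\bdy G) \;\leq\; -6\chi(G) \;=\; -6\chi(S) + 6m .$$
If $m > 0$, the first inequality is strict, so $\chi(S) < 0$. If $m = 0$, then $\chi(S) < 0$ because $X$ is hyperbolic. Hence $N$ is irreducible, the stated inequality holds, and $N$ has no essential disk, annulus or torus. Thurston's theorem \cite{thur-survey} says that a compact orientable manifold with non-empty toral boundary and no essential sphere, disk, annulus or torus is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and Theorem \ref{hyp-genus}]
Let $X$ be the compact manifold with interior $M$, with the cusp neighborhoods of Corollary \ref{embedded}. The exterior of $K$, and each partial filling in Theorem \ref{main}(2), is a filling of $X$ along slopes longer than $6$, by Lemma \ref{slopes}. By Corollary \ref{cusped}, these manifolds are hyperbolic.

Now let $S$ be an incompressible spanning surface of genus $g$ in the exterior of $K$, with any closed components discarded. It meets each boundary torus in a single non-meridional curve, so each of its components is essential. There are $2t$ passages through twist regions, so Lemma \ref{slopes}(1) and Corollary \ref{cusped} give
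$$2t \;\leq\; \ell(\bdy S) \;\leq\; -6\chi(S) \;\leq\; 6(2g - 2 + k).$$
Thus the integer $g$ is at least $1 + t/6 - k/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams}
C.~Adams, \emph{Augmented alternating link complements are hyperbolic}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser., vol.~112, 1986, pp.~115--130.

\bibitem{abdjnps}
C.~Adams, H.~Bennett, C.~Davis, M.~Jennings, J.~Novak, N.~Perry, and E.~Schoenfeld, \emph{Totally geodesic Seifert surfaces in hyperbolic knot and link complements II}, arXiv:math/0411358.

\bibitem{agol}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

\bibitem{fp}
D.~Futer and J.~S. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. \textbf{82} (2007), 629--664, arXiv:math/0412307.

\bibitem{lack-surg}
M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. \textbf{140} (2000), 243--282.

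\bibitem{lack-volume}
M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{lmp}
N.~Lazarovich, Y.~Moriah, and T.~Pinsky, \emph{Highly twisted diagrams}, arXiv:2205.00703.

\bibitem{menasco}
W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{purcell-intro}
J.~S. Purcell, \emph{An introduction to fully augmented links}, Contemp. Math., vol.~541, Amer. Math. Soc., 2011, pp.~205--220.

\bibitem{purcell-book}
J.~S. Purcell, \emph{Hyperbolic knot theory}, Grad. Stud. Math., vol.~209, Amer. Math. Soc., 2020.

\bibitem{prs}
J.~S. Purcell, C.~Reid, and J.~Stewart, \emph{Geometry of fully augmented links in doubled $3$-manifolds}, arXiv:2310.18976.

\bibitem{thur-notes}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

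\bibitem{thur-survey}
W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
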